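\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eu}{{\bf E}^3}
\newcommand{\es}{{\bf S}^3}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Ob}{{\cal O}}
\newcommand{\En}{{\cal E}}
\newcommand{\br}{{\bf r}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\QED}{\ Q.E.D.\medskip}

\title{\bf Topology and the Information Inside the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universe too large to show us copies of ourselves still disturbs the correlations we can see. We bound the total information in that disturbance for Gaussian, scale-invariant scalar fluctuations. The results cover all seventeen multiconnected flat topologies, with any shape, any observer and unlimited resolution. Let $x$ be the length of the shortest noncontractible loop through the observer, in horizon diameters. The Kullback--Leibler divergence from infinite space is finite if and only if $x>1$. It diverges as $1/(x-1)$ at the threshold and decays as $x^{-8}$ far from it. For $x\ge2$ it is less than $0.93$, below the customary detection level, whatever survey is performed. A similar ceiling holds for spherical spaces.
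\end{abstract}

\tableofcontents

\section{Introduction}

How large can a finite universe be and still be found out? If space wraps around inside the horizon, the answer is geometric, since the microwave sky then carries matched circles \cite{css}. If it wraps around outside, only statistical evidence remains. Levin's review \cite{levin} offers a rule of thumb: topology matters when the in-radius of the space is smaller than the radius of the surface of last scatter, and otherwise the correlations are close to those of the universal cover. The review also stresses the weakness of statistical bounds. Each applies to one manifold seen from one place, and there are infinitely many cases to try.

Closeness has since been measured by the Kullback--Leibler divergence $\D$ between the two predictions \cite{kunz}, with $\D=1$ as the customary detection level. Fabre, Prunet and Uzan showed that a torus somewhat larger than the horizon remains detectable in the cosmic microwave background (CMB) \cite{fpu}. The COMPACT collaboration extended the computations to the other flat spaces \cite{promise,IIa,IIb} and to lens spaces \cite{IId}.

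The closest work to ours is that of Mihaylov et al.\ \cite{Va}. They observe that no scalar experiment can beat a {\it complete primordial survey}, a perfect map of the initial curvature perturbation inside the horizon. They estimate its information numerically for the cubic torus and the quarter-turn space, replacing the horizon ball by a cube, and find a reach up to 25 percent beyond that of the CMB. A related numerical study treats spaces with a boundary \cite{etw}. All of these calculations use selected spaces and finitely many modes, so they cannot exclude a more favorable shape, position or resolution.

We treat the ball itself, with all of its modes, in all flat spaces at once. Let $R$ be the horizon radius, $d$ the distance to our nearest clone, and $x=d/2R$. We prove three things.

\begin{itemize}
\item {\bf There is a universal ceiling.} An explicit function $F(x)$ bounds $\D$ for every flat manifold and observer. In particular $\D<0.93$ for $x\ge2$, and $\D<0.06$ for $x\ge3$ (Theorem 3.2).
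\item {\bf Information decays as the eighth power.} At large $x$, $\D$ lies between two universal positive multiples of $x^{-8}$. The leading term is given by a $6\times6$ matrix (Theorem 3.3).
\item {\bf The threshold is sharp.} $\D$ is infinite exactly when $x\le1$. As $x$ decreases to $1$ it grows as $1/(x-1)$, and to leading order depends on the manifold only through the number of nearest clones (Theorem 4.3).
\end{itemize}

Section 2 assembles the tools. Section 3 treats large spaces, and \S4 treats those that barely contain the horizon.

\section{Topology and the Observable Universe}

\subsection{Overview of the model}

Let $\M=\eu/\Gamma$, where the holonomy group $\Gamma\neq\{1\}$ is discrete and acts freely. $\M$ need not be compact or orientable. The observer is at the origin, the clones are at the points $\gamma0$, and $d=\min_{\gamma\ne1}|\gamma0|$ is twice the in-radius. The horizon is the ball $B$ of radius $R$.

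As in the bounds of Ref.\ \cite{levin}, the eigenmodes of the Laplacian are given independent Gaussian amplitudes with a Harrison--Zeldovich spectrum. The overall amplitude cancels in $\D$, so we set it to one. The curvature perturbation $\zeta$, averaged against test functions $f$ and $g$, then has covariance
\begin{equation}
C_\M(f,g)=2\pi^2\int_\M f\,(-\Delta)^{-3/2}g .
\end{equation}
On the universal cover, for functions of zero mean, this is
\begin{equation}
\langle f,g\rangle=\int\frac{d^3k}{4\pi k^3}\,\hat f\,\overline{\hat g}
=-\iint f(\br)g(\br')\ln|\br-\br'| .
\label{inner}
\end{equation}
Let $\Hs$ be the completion, in this inner product, of the smooth compactly supported functions of zero mean. Let $\Hs(B)$ be the closure of those supported in $B$.

A constant in $\zeta$ can be removed from $B$ by a dilation of the coordinates, and a uniform gradient by a special conformal transformation \cite{cns}. Neither is observable. We therefore define the complete survey to measure $\zeta(f)$ for all $f$ in the subspace $\Ob\subset\Hs(B)$ of zero dipole moment, which has codimension three. Ref.\ \cite{Va} removes only the constant. No universal ceiling is possible with that convention: on $T^2\times{\bf R}$ the gradient has a variance proportional to $\int dk/|k|$, which diverges at small $k$ however large $d$ is.

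Define the operator $K$ on $\Ob$ by $C_\M(f,g)=\langle f,(1+K)g\rangle$. We use the Feldman--H\'ajek theorem \cite{bogachev}. It says that the two Gaussian laws are equivalent if $K$ is Hilbert--Schmidt and $1+K$ is invertible. Otherwise they are mutually singular, so that one realization distinguishes them with certainty and $\D=\infty$. In the equivalent case the divergence of $\M$ from $\eu$ is finite and equals \cite{minh}
\begin{equation}
\D=\Tr h(K),\qquad h(\kappa)=\tfrac12\left[\kappa-\ln(1+\kappa)\right].
\label{KL}
\end{equation}
The function $h$ is convex, with minimum $h(0)=0$.

Processing data or adding independent noise cannot increase $\D$. Hence $\D$ increases with $R$, and an upper bound on it applies jointly to all linear scalar observables: CMB temperature and polarization, lensing, galaxy counts and 21-cm maps.

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\nabla^2u$ for the Hessian matrix of $u$, and $f(u)$ for $\int fu$. The letters $c$ and $C$ denote positive constants.

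\subsection{Normal modes of the horizon}

The following basis is the Fourier form of the weighted Jacobi polynomials used for the fractional Laplacian in a ball \cite{dkk}.

\stmt{Lemma 2.1 (normal modes).}
With real spherical harmonics, the distributions $e_{N\ell m}$ defined by
\begin{equation}
\hat e_{N\ell m}({\bf k})=(-i)^N\sqrt{8\pi N}\,J_N(kR)\,Y_{\ell m}(\hat{\bf k}),
\qquad N\ge1,\quad \ell=N,N-2,\ldots\ge0,
\end{equation}
form an orthonormal basis of $\Hs(B)$. Each annihilates the polynomials of degree less than $N$. Those with $N\ge2$ form a basis of $\Ob$.

\pf
Orthonormality follows from $\int_0^\infty J_NJ_{N'}\,dk/k=\delta_{NN'}/2N$ for even $N-N'$. Each $\hat e_{N\ell m}$ is entire of exponential type $R$ and is $O(k^N)$ at the origin. By the Paley--Wiener theorem $e_{N\ell m}$ is supported in the closed ball, and shrinking and mollifying it shows that it lies in $\Hs(B)$. For a test function $f$ in $B$ of zero mean, the Jacobi--Anger expansion gives
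\[
\hat f({\bf k})=2\sum_{N\ge1}(-i)^NJ_N(kR)\int f(\br)\cos\!\big(N\arccos(\hat{\bf k}\cdot\br/R)\big)\,d^3r .
\]
The integrals decrease rapidly with $N$, and each is a polynomial in $\hat{\bf k}$ of degree at most $N$ with the parity of $N$. This proves completeness. The $N=1$ term is the dipole moment.\QED

\subsection{The method of images}

Image sums generally require regularization \cite{bps}. On $\Ob$ they converge absolutely. Let $U_\gamma$ be the unitary action of $\gamma$ on $\Hs$, let $P$ be the projection onto $\Ob$, and put $T_\gamma=PU_\gamma P$. Note that $T_\gamma^*=T_{\gamma^{-1}}$.

\stmt{Lemma 2.2 (images).}
If $x>1$, then $K=\sum_{\gamma\ne1}T_\gamma$ and $\|T_\gamma\|_2\le CR^4(|\gamma0|-2R)^{-4}$.

\pf
Take $R=1$. After an affine function is subtracted, any $u\in H^2(B)$ has an extension to $\eu$ of $H^2$ norm at most $C\|\nabla^2u\|_{L^2(B)}$. So for $f\in\Ob$ we can write $f(u)=\int_B(Lf)\cdot\nabla^2u$, where $L:\Ob\to L^2(B)$ is bounded. Applying this in both variables and restoring $R$, a smooth kernel $\kappa(\br,\br')$ defines an operator on $\Ob$ with
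\begin{equation}
\|\kappa\|_2\le CR^4\sup_{B\times B}|\nabla^2\nabla'^2\kappa| .
\label{smooth}
\end{equation}
The kernel of $T_\gamma$ is $-\ln|\br-\gamma\br'|$, which gives the estimate. It is summable because clones are at least $d$ apart.

To identify the sum, write $k^{-3}=(2/\sqrt\pi)\int_0^\infty\tau^{1/2}e^{-\tau k^2}d\tau$ and expand the heat kernel of $\M$ in images. For test functions in $\Ob$, the vanishing moments place four derivatives on each Gaussian. The sum of the absolute values is therefore $O(\tau^{-2})$ at large $\tau$, and it is bounded at small $\tau$. So the sum and the integral may be exchanged.\QED

\section{Observing Large Topologies}

\subsection{An extra dimension}

The operator $(-\Delta)^{3/2}$ is nonlocal, but the field it defines is the restriction of a biharmonic field in one more dimension \cite{fgf}. Indeed $\int(k^2+k_4^2)^{-2}dk_4/2\pi=1/4k^3$. Placing $f$ on the slice $r_4=0$ of $\M\times{\bf R}$, the spectral theorem gives
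\begin{equation}
C_\M(f,f)=\sup_{u}\,[\,2f(u)-\En(u)\,],\qquad
\En(u)=\frac1{8\pi^2}\int(\Delta u)^2=\frac1{8\pi^2}\int|\nabla^2u|^2 .
\label{var}
\end{equation}
Here $u$ ranges over the smooth compactly supported functions on $\M\times{\bf R}$, which form a core for $\Delta$. The two integrals agree because the space is flat.

Whatever the topology, the open four-ball of radius $d/2$ about the observer embeds in $\M\times{\bf R}$. We can clamp $u$ at its boundary, or we can discard the energy outside it. This is Dirichlet--Neumann bracketing \cite{rs}, and here both extremes can be solved exactly.

Put $t=1/x$ and
\begin{equation}
m_n=\frac{(n+1)(n+2)}2,\qquad \alpha_n=\frac{3n+5}{n-1},\qquad \beta_n=\frac{n+3}{3n+1}.
\end{equation}
For $n\ge2$ define the column vectors
\begin{equation}
y_n=t^n\,(1,\,0)^T,\qquad z_n=t^n\big(\sqrt{n(n+2)}\,(1-t^2),\ t^2\big)^T .
\end{equation}
For $n=0,1$ put $z_n=(0,t^{n+2})^T$ and omit every term containing $y_n$. Finally let
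\begin{equation}
A_n^-=y_ny_n^T+z_nz_n^T,\qquad A_n^+=\alpha_n\,y_ny_n^T+\beta_n\,z_nz_n^T ,
\end{equation}
and let ${\bf A}^\pm$ be the direct sum over $n\ge0$ of $m_n$ copies of $A_n^\pm$.

\stmt{Lemma 3.1 (bracketing).}
If $x>1$, there is a contraction $V$, independent of $\M$, such that
\begin{equation}
-V^*{\bf A}^-V\ \le\ K\ \le\ V^*{\bf A}^+V .
\label{bracket}
\end{equation}
Moreover ${\bf A}^+\le11\,{\bf A}^-$, and
\begin{equation}
1-\|A_n^-\|\ \ge\ c\,\min\{1,(n+1)\ln(1/t)\}^4 .
\label{gap}
\end{equation}

\pf
Start with the unit four-ball. Let $Y$ be a harmonic of degree $n$ on its boundary, with unit mean square, and put $\mu=n(n+2)$. Prescribe $u=aY$ and $\partial_ru=bY$ on the boundary. The energy is minimized by a combination of $r^nY$ and $r^{n+2}Y$ inside, and of $r^{-n}Y$ and $r^{-n-2}Y$ outside. Integrating $(\Delta u)^2$ over the two regions gives
\begin{equation}
\En_{\rm tot}=\tfrac12(n+2)(b-na)^2+\tfrac12n\big(b+(n+2)a\big)^2=(n+1)(\mu a^2+b^2).
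\label{etot}
\end{equation}
Inside the ball, replacing $(\Delta u)^2$ by $|\nabla^2u|^2$ adds the boundary term $\frac14(2\mu ab-3b^2-\mu a^2)$. So the interior Hessian energy is
\begin{equation}
\En_{\rm in}=\tfrac14\left[(2n-1)\mu a^2-2\mu ab+(2n+1)b^2\right].
\end{equation}
Both forms are diagonalized by $(a,b)\propto(1,n)$ and $(1,-n-2)$, that is, by
\begin{equation}
u_n=\frac{r^nY}{(n+1)\sqrt{2n}},\qquad
v_n=\frac{[(n+2)r^n-(n+1)r^{n+2}]\,Y}{(n+1)\sqrt{2(n+2)}} .
\end{equation}
Each has $\En_{\rm tot}=1$, while
\[
\En_{\rm in}(u_n)=\frac{n-1}{4(n+1)}=\frac1{1+\alpha_n},\qquad
\En_{\rm in}(v_n)=\frac{3n+1}{4(n+1)}=\frac1{1+\beta_n}.
\]
For $n=0,1$ the function $r^nY$ is affine. It is annihilated by $\Ob$, and we omit it. The energy is scale invariant in four dimensions, so the same statements hold on a ball of radius $\rho$ for the dilated functions $u_n^\rho$ and $v_n^\rho$.

Let $f\in\Ob$ be a test function and let $\rho\ge R$. Let $C_D^\rho(f)$ be the supremum in (\ref{var}) over functions supported in the ball of radius $\rho$. Let $C_N^\rho(f)$ be the supremum over all $H^2$ functions on that ball, counting only the interior Hessian energy. Any such function is the sum of an $H_0^2$ function and a biharmonic one, and the two are orthogonal in energy. Maximizing one mode at a time,
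\begin{align}
\|f\|^2&=C_D^\rho(f)+\sum\left[f(u_n^\rho)^2+f(v_n^\rho)^2\right],\label{CE}\\
C_N^\rho(f)&=C_D^\rho(f)+\sum\left[(1+\alpha_n)f(u_n^\rho)^2+(1+\beta_n)f(v_n^\rho)^2\right].\label{CN}
\end{align}
Harmonics odd in $r_4$ vanish on the slice, so the sums run over the $m_n$ even harmonics of each degree.

Define $Vf$ to be the sequence of pairs $(f(u_n^R),f(v_n^R))$, with first entry zero for $n=0,1$. By (\ref{CE}) with $\rho=R$, $V$ is a contraction. For $\rho=R/t$ we have
\[
u_n^\rho=t^nu_n^R,\qquad v_n^\rho=\sqrt{\mu}\;t^n(1-t^2)\,u_n^R+t^{n+2}v_n^R ,
\]
up to affine functions. Equations (\ref{CE}) and (\ref{CN}) become
\begin{equation}
C_D^\rho(f)=\|f\|^2-\langle Vf,{\bf A}^-Vf\rangle,\qquad
C_N^\rho(f)=\|f\|^2+\langle Vf,{\bf A}^+Vf\rangle .
\label{DN}
\end{equation}
For $\rho=d/2$, (\ref{var}) gives $C_D^\rho(f)\le C_\M(f,f)\le C_N^\rho(f)$. This is (\ref{bracket}).

The bound on ${\bf A}^+$ holds because $\alpha_n,\beta_n\le11$. Inequality (\ref{gap}) is immediate for $n=0,1$. For $n\ge2$ put $\theta=(n+1)\ln(1/t)$. Then
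\begin{align*}
\det(1-A_n^-)&=(1-t^{2n+2})^2-(n+1)^2t^{2n}(1-t^2)^2\\
&=(1-e^{-2\theta})^2\left[1-\left(\frac{(n+1)\sinh(\theta/(n+1))}{\sinh\theta}\right)^2\right].
\end{align*}
The numerator of the fraction is at most $3\sinh(\theta/3)$, and $\sinh\theta=3\sinh(\theta/3)+4\sinh^3(\theta/3)$. So the determinant is at least $c\min\{1,\theta\}^4$. Since also $\det A_n^-=t^{4n+4}<1$, both eigenvalues of $A_n^-$ lie in $(0,1)$. Hence $1-\|A_n^-\|\ge\det(1-A_n^-)$.\QED

\subsection{A ceiling for all flat spaces}

Put $c_n^\pm=h(\pm\|A_n^\pm\|)/\|A_n^\pm\|$ and
\begin{equation}
F(x)=\sum_{n\ge0}m_n\left[\,|y_n|^2\max(c_n^-,\alpha_nc_n^+)+|z_n|^2\max(c_n^-,\beta_nc_n^+)\right].
\label{F}
\end{equation}
The series converges geometrically for every $x>1$. At large $x$ the terms $n=0$ and $n=2$ dominate, and $F(x)=O(x^{-8})$.

\stmt{Theorem 3.2 (the ceiling).}
For every flat manifold and every observer with $x>1$, the two laws are equivalent and $\D\le F(x)$. In particular
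\begin{equation}
\D<0.93\quad\hbox{if }x\ge2,\qquad\qquad \D<0.06\quad\hbox{if }x\ge3 .
\end{equation}

\pf
The operators ${\bf A}^\pm$ are trace class and $\|{\bf A}^-\|<1$. By (\ref{bracket}), $K$ is trace class and $1+K$ is invertible, which gives equivalence. Define
\[
Z_n=\max(c_n^-,\alpha_nc_n^+)\,y_ny_n^T+\max(c_n^-,\beta_nc_n^+)\,z_nz_n^T ,
\]
and let ${\bf Z}$ be the corresponding direct sum. By convexity, $h(\pm A_n^\pm)\le c_n^\pm A_n^\pm\le Z_n$.

Let $f$ be a unit eigenvector of $K$ with eigenvalue $\kappa$, and take the sign $\pm$ to be that of $\kappa$. Since $h$ increases away from zero, (\ref{bracket}) and Jensen's inequality give
\[
h(\kappa)\le h\big(\pm\langle Vf,{\bf A}^\pm Vf\rangle\big)
\le\langle Vf,h(\pm{\bf A}^\pm)Vf\rangle\le\langle Vf,{\bf Z}Vf\rangle .
\]
Jensen's inequality applies because $\|Vf\|\le1$ and $h(0)=0$. Summing over an eigenbasis gives $\D\le\Tr{\bf Z}=F(x)$.

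It remains to evaluate $F$. The ratio $h(\pm\lambda)/\lambda$ increases with $\lambda$, so we may replace each norm by the trace. At $x=2$, rounding upward:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$&$m_n$&$|y_n|^2$&$|z_n|^2$&$c_n^-\le$&$c_n^+\le$&term $\le$\\
\hline
0&1&--&$1/16$&0.017&0.042&0.008\\
1&3&--&$1/64$&0.004&0.004&0.001\\
2&6&$1/16$&$73/256$&0.115&0.143&0.787\\
3&10&$1/64$&$17/128$&0.042&0.043&0.103\\
4&15&$1/256$&$217/4096$&0.015&0.013&0.017\\
\hline
\end{tabular}
\end{center}
For $n\ge5$ we have $\Tr A_n^+\le\Tr A_n^-=\xi_n$, where $\xi_n=4^{-n}[17+9n(n+2)]/16$. The $n$th term is then at most $m_n[h(\xi_n)+h(-\xi_n)]\le0.51\,m_n\xi_n^2$. This bound is below $0.0045$ at $n=5$ and falls by a factor of more than six at each step, so the tail is below $0.006$. Thus $F(2)<0.93$.

At $x=3$ the same substitution gives less than $0.050$ for $n=2$, and less than $0.002$ for all other terms together. Larger values of $x$ follow because shrinking the horizon cannot increase $\D$.\QED

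The level $\D=1$ is a convention whose meaning depends on the search performed \cite{llr}. Pinsker's inequality gives a statement free of that choice: for any test, the detection probability exceeds the false-alarm probability by at most $\sqrt{\D/2}$. For $x\ge3$ this is less than $0.18$.

\subsection{The eighth-power law}

The exponent in the ceiling is attained by every manifold. Let $\Pi_1,\dots,\Pi_6$ be the quadratic polynomials $\sqrt{4\pi}\,k^2Y_{\ell m}(\hat{\bf k})$ with $\ell=0,2$. Define
\begin{equation}
K^{(2)}_{ij}=-\frac{R^4}{16}\sum_{\gamma\ne1}\Pi_i(\partial)\,\Pi_j(\partial')\ln|\br-\gamma\br'|\,\Big|_{\br=\br'=0}.
\end{equation}

\stmt{Theorem 3.3 (decay of information).}
For every flat manifold and observer with $x>1$, $\D\ge2^{-14}x^{-8}$. As $x\to\infty$, uniformly in the manifold and observer,
\begin{equation}
\D=\tfrac14\sum_{i,j}\big(K^{(2)}_{ij}\big)^2+O(x^{-9}).
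\end{equation}

\pf
The mode $e=e_{200}$ is spherically symmetric, so $U_\gamma$ merely translates it by $\gamma0$. Its transform satisfies
\[
|\hat e|^2=4J_2(kR)^2=\sum_{j\ge2}b_j(-k^2R^2)^j,\qquad b_j>0,\quad b_2=\tfrac1{16}.
\]
Also $\Delta^j\ln r=(2j-2)!\,r^{-2j}$. Since $|\gamma0|>2R$, we may expand the logarithm about $\gamma0$ term by term:
\[
\langle e,T_\gamma e\rangle=-\sum_{j\ge2}b_j(2j-2)!\left(\frac R{|\gamma0|}\right)^{2j}\le-\frac18\left(\frac R{|\gamma0|}\right)^4 .
\]
Every clone contributes with the same sign. A free action on $\eu$ has no element of order two, so at least two clones lie at distance $d$. Thus $K$ has an eigenvalue $\kappa\le-x^{-4}/64$. The lower bound follows because $h(\kappa)\ge\kappa^2/4$ for $\kappa<0$.

For the expansion, replace each image kernel by its Taylor term of degree two in each of $\br$ and $\br'$. By (\ref{smooth}) the total Hilbert--Schmidt error is at most $C\sum_{\gamma\ne1}(R/|\gamma0|)^5=O(x^{-5})$. By Lemma 2.1 only the modes with $N=2$ see a quadratic polynomial, and they act on it as $\frac14R^2\Pi_i(\partial)$. So $K=K^{(2)}+O(x^{-5})$, with $K^{(2)}=O(x^{-4})$. The constants are uniform because clones are at least $d$ apart. Now use $h(\kappa)=\kappa^2/4+O(\kappa^3)$.\QED

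As an example take the slab generated by one translation. At unit distance along the third axis, the operators $\Delta^2$, $\partial_3^2\Delta$, $\partial_3^4$, $\partial_1^2\partial_3^2$ and $\partial_1^2\partial_2^2$ applied to $-\ln r$ give $-2$, $-6$, $6$, $-6$ and $2$. The matrix $-\Pi_i(\partial)\Pi_j(\partial)\ln r$ then has diagonal $(-2,110,-90,-90,30,30)$ and one off-diagonal pair $-8\sqrt5$. The squares of its entries sum to $30744$. Summing over the clones,
\begin{equation}
\D_{\rm slab}\sim\frac{30744}{2^{16}}\left(\frac{\pi^4}{90}\right)^2x^{-8}\approx0.55\,x^{-8}.
\end{equation}

\subsection{Spherical spaces}

Consider $\es/\Gamma$ with unit curvature radius. The scale-invariant spectrum gives variance $2\pi^2/[n(n+1)(n+2)]$ to a mode of eigenvalue $n(n+2)$. The harmonics $n=0,1$ are the unobservable ones, and we require test functions to annihilate them.

\stmt{Proposition 3.4 (spherical ceiling).}
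If $d>2R$, the divergence of $\es/\Gamma$ from $\es$ is at most the series (\ref{F}), evaluated with $m_n=(n+1)^2$ and $x=\sin(d/2)/\sin R$.

\pf
Minimizing (\ref{etot}) over $b$ gives $n(n+1)(n+2)a^2$. So (\ref{var}) holds on the flat cone ${\bf R}^4/\Gamma$, with $f$ placed on the unit sphere. The harmonics $n=0,1$ are the restrictions of the affine functions on ${\bf R}^4$.

Take the point at distance $\sec R$ along the observer's ray. The four-ball of radius $\tan R$ about this point contains the horizon. The concentric ball of radius $\sec R\,\sin(d/2)$ lies in the cone of half-angle $d/2$, so it embeds in the quotient. The ratio of the radii is $x$. The proofs of Lemma 3.1 and Theorem 3.2 now apply, except that all $(n+1)^2$ harmonics of degree $n$ must be counted.\QED

\section{Observing Topologies at the Horizon}

We return to flat space and let the horizon nearly touch its clones.

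\subsection{Two balls}

Take disjoint closed balls $B_1$ and $B_2$, with radii $R_1$ and $R_2$ and a gap $g$ between them. Define $s>0$ by
\begin{equation}
\cosh s=1+\frac{g\,(g+2R_1+2R_2)}{2R_1R_2}.
\label{s}
\end{equation}
Let $P_i$ be the projection onto $\Hs(B_i)$. The singular values of $P_1P_2$ are the canonical correlations between the two balls in infinite space.

We combine two familiar devices. One is the conformal mapping of a pair of spheres, used for example in Ref.\ \cite{cardy}. The other is the description of the past and future of a stationary process by a Hankel operator \cite{ir}. Related information estimates for fractional Brownian motion are in Ref.\ \cite{ns}. In the present case the sum over multipoles turns out to be almost elementary.

\stmt{Lemma 4.1 (two balls).}
The quantity $S(s)=\|P_1P_2\|_2^2$ depends only on $s$. With $S_0(s)=27/(16\sinh^2s)$,
\begin{equation}
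S_0''\le S''\le\Big(1+\frac1{9\pi^2}\Big)S_0'' .
\label{Spp}
\end{equation}
The same inequalities hold between $S$ and $S_0$, and between $-S'$ and $-S_0'$.

\pf
A M\"obius map changes $\ln|\br-\br'|$ by a function of $\br$ plus a function of $\br'$. It therefore preserves (\ref{inner}) when $f\,d^3r$ is transported as a measure. Map the balls to $\{r<1\}$ and $\{r>e^s\}$. Test functions vanishing near a given point are dense, so the origin and infinity may be ignored.

Put $\tau=\ln r$, $f\,d^3r=\phi(\tau)Y_{\ell m}\,d\tau\,d\Omega$ and $\tilde\phi(p)=\int\phi\,e^{-p\tau}d\tau$. Then $\|f\|^2=4\pi\int|\int\phi(\tau)j_\ell(ke^\tau)d\tau|^2\,dk/k$. The Mellin transform of $j_\ell$ turns this into
\[
\|f\|^2={\rm const}\int|\Lambda_\ell(i\omega)\,\tilde\phi(i\omega)|^2d\omega,\qquad
\Lambda_\ell(p)=\frac{\Gamma((\ell+p)/2)}{\Gamma((\ell+3+p)/2)} .
\]
For $\ell\ge1$, the function $(1+p)^{3/2}\Lambda_\ell(p)$ and its reciprocal are bounded and analytic in the right half-plane. By the Paley--Wiener theorem, multiplication by $\Lambda_\ell(p)$ identifies the exterior space with $L^2(s,\infty)$. Multiplication by $\Lambda_\ell(-p)$ likewise identifies the interior space with $L^2(-\infty,0)$. For $\ell=0$ the profile $\phi$ has zero mean and so is a derivative. The same argument then applies with $(1+p)^{1/2}p\Lambda_0(p)$.

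In each sector $(\ell,m)$, the correlation is thus the Hankel operator $H_\ell$ on $L^2(0,\infty)$ with kernel $w_\ell(s+\tau+\tau')$, where $w_\ell$ is the inverse Laplace transform of $\Lambda_\ell(p)/\Lambda_\ell(-p)$. Hence
\begin{equation}
S(s)=\sum_{\ell\ge0}(2\ell+1)\int_s^\infty(\tau-s)\,w_\ell(\tau)^2\,d\tau .
\label{Sint}
\end{equation}
In the left half-plane the ratio $\Lambda_\ell(p)/\Lambda_\ell(-p)$ is bounded away from its poles $p=-\ell-2j$. For $\tau>0$ and $q=e^{-\tau}$, summing residues gives
\[
w_\ell(\tau)=2\sum_{j\ge0}\frac{(-\frac12)_j}{j!}\,\frac{\Gamma(\ell+j+\frac32)}{\Gamma(\frac32)\,\Gamma(\ell+j)}\,q^{\ell+2j}.
\]
By the binomial theorem these are Laurent coefficients of
\begin{equation}
G(z)=3qz\,(1-qz)^{-5/2}(1-q/z)^{1/2}=\sum_{\ell\in{\bf Z}}w_\ell z^\ell ,
\label{G}
\end{equation}
which also defines $w_\ell$ for negative $\ell$. On the unit circle,
\[
|G|=\frac{3q}{|1-qz|^2},\qquad {\rm Re}\left(1+\frac{2zG'}G\right)=\frac{3(1-q^2)}{|1-qz|^2}.
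\]
The mean of $|1-qz|^{-6}$ over the circle is $(1+4q^2+q^4)/(1-q^2)^5$. So Parseval's identity gives
\begin{equation}
\sum_{\ell\in{\bf Z}}(2\ell+1)w_\ell^2=\frac{27q^2(1+4q^2+q^4)}{(1-q^2)^4}=S_0''(\tau).
\end{equation}

The negative indices contribute very little. Collapse the contour for $w_{-m}$, $m\ge1$, onto the cut $[0,q]$ and use $1-v\le1-q^2v$:
\[
|w_{-m}|=\frac{3q^{m+2}}\pi\int_0^1\frac{v^{m-1/2}(1-v)^{1/2}}{(1-q^2v)^{5/2}}\,dv\le\frac{3q^{m+2}}{\pi(1-q^2)} .
\]
Therefore
\[
0\le S''-S_0''=\sum_{m\ge1}(2m-1)w_{-m}^2\le\frac{9q^6(1+q^2)}{\pi^2(1-q^2)^4}\le\frac{S_0''}{9\pi^2}.
\]
Integrating from infinity gives the remaining statements.\QED

Because $h$ is singular at $-1$, we must also count the nearly perfect correlations.

\stmt{Lemma 4.2 (strong correlations).}
For $s^4\le\epsilon\le\frac12$, at most $C\epsilon^{1/4}/s^2$ singular values $\sigma$ of $P_1P_2$ satisfy $\sigma^2>1-\epsilon$.

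\pf
Let $f\in\Ob$, and let $f'\in\Hs$ be supported outside the ball of radius $\rho=R/t$. Apply (\ref{var}) in infinite space to $f-f'$, with trial functions supported in the four-ball of radius $\rho$. This gives $\|f-f'\|^2\ge C_D^\rho(f)$. By (\ref{DN}), the projection of $f$ onto the exterior space therefore satisfies
\begin{equation}
\|P_{\rm ext}f\|^2\le\langle Vf,{\bf A}^-Vf\rangle .
\label{ext}
\end{equation}
If $f$ has multipole $\ell\ge2$, only $n\ge\ell$ contributes to $Vf$. Taking $t=e^{-s}$, (\ref{gap}) gives $1-\|H_\ell\|^2\ge c\min\{1,\ell s\}^4$. For small $\epsilon$, the singular values in question thus all come from $\ell\le L=C\epsilon^{1/4}/s$.

Their number is at most $2\sum_{\ell\le L}(2\ell+1)\|H_\ell\|_2^2$. Split the integral (\ref{Sint}) at $\tau=1/L$. Below this point use $|w_\ell|\le3/(2\sinh\tau)$, which is the mean of $|G|$. Above it use (\ref{Spp}). The result is at most $CL^2\ln(1/\epsilon)\le C\epsilon^{1/4}/s^2$. When $\epsilon$ is not small, the bound $2S(s)$ suffices.\QED

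\subsection{The approach to the circles}

Fix the manifold and the observer, and let $R$ increase to $d/2$. Put $\delta=x-1$. Let $\Gamma_1$ be the set of $\gamma$ with $|\gamma0|=d$, and let $\nu$ be their number.

For $\gamma\in\Gamma_1$, the singular values $\sigma_i$ of $T_\gamma$ depend only on $x$, because $\Ob$ is invariant under rotations and reflections. So does
\begin{equation}
I(x)=-\tfrac12\sum_i\ln(1-\sigma_i^2).
\end{equation}
This is the mutual information \cite{gy} between two complete surveys a distance $d$ apart in {\it infinite} space.

\stmt{Theorem 4.3 (the threshold).}
As $x$ decreases to $1$,
\begin{equation}
\D=\frac\nu2\,I(x)\,\big(1+o(1)\big),\qquad
\frac{27/256+o(1)}{x-1}\le I(x)\le\frac C{x-1}.
\end{equation}
For $x\le1$, including $x=1$, the two laws are mutually singular.

\pf
{\it Step 1. Different clones decouple.}
Let $\tilde P$ be the projection onto $\Hs(B)$, and put $\tilde T_\gamma=\tilde PU_\gamma\tilde P$. This differs from $T_\gamma$ by an operator of rank at most six and norm at most two. For $\gamma\in\Gamma_1$ the balls $B$ and $\gamma B$ have $\cosh s=2x^2-1$. Thus $s^2\sim8\delta$ and
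\begin{equation}
\sum_i\sigma_i^2=S(s)+O(1),\qquad S_0(s)=\frac{27}{64x^2(x^2-1)}\sim\frac{27}{128\,\delta}.
\label{sig2}
\end{equation}

Put $\eta=\sqrt\delta$. Let $B'\subset B$ be the ball of radius $(1-\eta)R$ that touches $\partial B$ at the point nearest to $\gamma0$, and let $Q$ be the projection onto $\Hs(B')$. The gap between $B'$ and $\gamma B$ is still $2R\delta$. By (\ref{s}), their parameter $s'$ satisfies $\cosh s'-1=(1+O(\eta))(\cosh s-1)$. The bound on $-S'$ in Lemma 4.1 gives
\[
\|(\tilde P-Q)\tilde T_\gamma\|_2^2=S(s)-S(s')=O(\eta/\delta)=O(\delta^{-1/2}).
\]
Now let $\gamma'\neq\gamma$ belong to $\Gamma_1$. The two clones are at least $d$ apart, so they subtend at least $60^\circ$ at the observer. The gap between $B'$ and $\gamma'B$ is then at least $\eta R/2$, and
\[
\|Q\tilde T_{\gamma'}\|_2^2=O(1/\eta)=O(\delta^{-1/2}).
\]
Insert $\tilde P=(\tilde P-Q)+Q$ between $\tilde T_\gamma^*$ and $\tilde T_{\gamma'}$. Each of these two operators has norm at most one and Hilbert--Schmidt norm $O(\delta^{-1/2})$. Hence
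\begin{equation}
\|T_\gamma^*T_{\gamma'}\|_2=O(\delta^{-1/4}),\qquad \Tr T_\gamma^*T_{\gamma'}=O(\delta^{-3/4}).
\label{cross}
\end{equation}

{\it Step 2. The moments.}
By Lemma 2.2, $K$ differs from $\sum_{\gamma\in\Gamma_1}T_\gamma$ by $O(1)$ in Hilbert--Schmidt norm. Expand $\Tr K^j$, for fixed $j\ge2$, into words in the $T_\gamma$. By (\ref{cross}), a word contributes $O(\delta^{-3/4})$ unless its letters alternate cyclically between some $\gamma$ and $\gamma^{-1}$. Since $\gamma\ne\gamma^{-1}$, there are $\nu$ such words for even $j$ and none for odd $j$. So
\begin{equation}
\Tr K^j=\frac\nu2\sum_i\left[\sigma_i^j+(-\sigma_i)^j\right]+O(\delta^{-3/4}).
\label{moments}
\end{equation}

{\it Step 3. Eigenvalues near $-1$.}
Let ${\cal N}(\epsilon)$ count the eigenvalues of $K$ below $-1+\epsilon$. By (\ref{cross}), $K^2$ differs from $\sum_{\Gamma_1}T_\gamma T_\gamma^*$ by $O(\delta^{-1/4})$ in Hilbert--Schmidt norm. That sum has the same nonzero spectrum as the block matrix $(T_\gamma^*T_{\gamma'})$, which is block diagonal up to an error of the same size. Each error has at most $C\delta^{-1/2}\epsilon^{-2}$ eigenvalues above $\epsilon$. For $\delta^{1/8}\le\epsilon\le\frac18$, Weyl's inequalities and Lemma 4.2 give
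\[
{\cal N}(\epsilon)\le\nu\,\#\{i:\sigma_i^2>1-4\epsilon\}+C\delta^{-1/2}\epsilon^{-2}\le C\epsilon^{1/4}/\delta .
\]
Lemma 4.2 applies because $T_\gamma$ is a compression of $\tilde T_\gamma$.

For smaller $\epsilon$ we use ${\cal N}(\epsilon)\le{\cal N}(\delta^{1/8})$. By Lemma 3.1, ${\cal N}(\epsilon)=0$ for $\epsilon<c\delta^4$. Therefore, for fixed $\epsilon_0\le\frac18$ and small $\delta$,
\begin{align}
\sum_{\kappa<-1+\epsilon_0}h(\kappa)
&\le{\cal N}(\epsilon_0)\ln\frac1{\epsilon_0}+\int_0^{\epsilon_0}{\cal N}(\epsilon)\,\frac{d\epsilon}\epsilon\nonumber\\
&\le\frac C\delta\left[\epsilon_0^{1/4}\ln\frac1{\epsilon_0}+\delta^{1/32}\ln\frac1\delta\right].
\label{tail}
\end{align}
The same bound holds with the numbers $-\sigma_i$ in place of the eigenvalues. Indeed $\gamma B$ lies outside the radius $d-R$, so (\ref{ext}) and (\ref{gap}) give $1-\sigma_i^2\ge c\delta^4$.

{\it Step 4. Conclusion.}
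By Lemma 3.1 the spectrum of $K$ lies in $[-1,11]$. Make $h(\kappa)/\kappa^2$ continuous on this interval by holding it constant below $-1+\epsilon_0$, and approximate the result uniformly by a polynomial. The first change is controlled by (\ref{tail}). The second is controlled by $\Tr K^2$ and $\sum\sigma_i^2$, which are $O(1/\delta)$. Apply (\ref{moments}), let $\delta\to0$, and then let the approximation error and $\epsilon_0$ tend to zero. This gives
\[
\D=\frac\nu2\sum_i\left[h(\sigma_i)+h(-\sigma_i)\right]+o(1/\delta)=\frac\nu2\,I(x)+o(1/\delta).
\]
The lower bound on $I$ follows from $I\ge\frac12\sum\sigma_i^2$ and (\ref{sig2}). The upper bound follows from (\ref{sig2}) and (\ref{tail}).

Finally, $\D$ increases with $R$, so it is infinite for $x\le1$. By the Feldman--H\'ajek theorem the laws are then singular.\QED

Equivalence for $x>1$ is what one would expect from classical results on stationary Gaussian processes observed in a bounded region \cite{ir,stein}. Singularity for $x<1$ is the circles argument. Theorem 4.3 supplies the transition between them. In particular, a complete survey already reveals the topology with certainty at $x=1$, when the circles have shrunk to points.

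\section{Summary}

For a complete survey, the in-radius criterion of Ref.\ \cite{levin} marks exactly the boundary between certain and merely statistical evidence of topology. Just outside it, each pair of nearest clones contributes the same information, of order $1/(x-1)$. Far outside it, the information resides in six modes and falls as $x^{-8}$. Once the shortest loop reaches two horizon diameters, no flat manifold, shape or observing position yields one unit of information.

These results assume Gaussian scalar fluctuations with an exactly scale-invariant spectrum. We have not treated the small observed tilt, tensor modes or hyperbolic spaces. The upper bounds apply to every scalar experiment, while the lower bounds describe an ideal complete survey. We do not claim that the factor two is optimal, and for a particular space a numerical calculation can give a tighter range. Within this model, every search for a flat topology at the level $\D\ge1$ can be confined to spaces whose nearest clone lies within two horizon diameters.

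\end{document}
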